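\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\LL}{\mathbb L}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\KV}{K_0(\mathrm{Var}_k)}
\newcommand{\CHM}{\mathrm{CHM}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{mainthm}{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title[Motivic rigidity, periodicity, and divisibility]{Motivic rigidity, periodicity of Chow motives, and divisibility in the Grothendieck ring}
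\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift the rigidity and vanishing theorems of level $N$ for circle actions from the $\chi_y$-genus to integral Chow motives and to the Grothendieck ring of varieties, over any field. In particular, let the canonical class of a smooth projective variety $X$ be divisible by $N$, and let $\Gm$ act on $X$ with type prime to $N$. Then $[\PP^{N-1}]$ divides $[X]$, without any localization or completion. The same method compares the classes of the crepant resolutions of an isolated quasi-homogeneous singularity.
\end{abstract}

\maketitle

\section{Introduction}

A circle action on a manifold forces characteristic numbers to vanish once the tangent bundle satisfies a divisibility condition. This was found for spin manifolds by Atiyah and Hirzebruch \cite{AH}. It was extended by the rigidity theorems for elliptic genera, predicted by Witten and proved by Taubes \cite{Ta} and by Bott and Taubes \cite{BT}, with complex versions due to Hirzebruch \cite{Hi} and Krichever \cite{Kr}. When $c_1(X)$ is divisible by $N$, the sum of the tangent weights at a fixed point is constant modulo $N$, and is called the type of the action. If the type is nonzero, Hirzebruch's theorem implies that $\chi_y(X)=0$ whenever $-y$ is a primitive $N$th root of unity.

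The $\chi_y$-genus is a motivic measure, so one may ask whether this vanishing comes from an identity between varieties. In this paper we show that it does, over an arbitrary field. The integral Chow motive of $X$ is periodic (Theorem \ref{thm:motive}), and the class of $X$ in the Grothendieck ring satisfies a divisibility relation (Theorem \ref{thm:ring}). Consequences for Chow groups, Hodge structures and numbers of rational points are given in Corollaries \ref{cor:chow}, \ref{cor:hodge} and \ref{cor:points}.

\bigskip

The closest earlier result, apart from those just cited, comes from symplectic topology. Seidel \cite{Se} attaches to a Hamiltonian loop an invertible element of quantum cohomology; see \cite{MT} for circle actions. Its degree is governed by the type, which gives a periodicity of the Betti numbers of a complex $X$ when degrees are read modulo $2N$. Divisibility of the Poincar\'e polynomials of toric manifolds is deduced from rigidity in \cite{BCSS}. Neither index theory nor curve counting yields scissor relations, and we know of no earlier version of these results in the Grothendieck ring or for integral Chow motives.

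\subsection{}
Let $k$ be any field. Write $\LL=[\Aff^1]\in\KV$, and for $a\ge0$ put
\[
\Pi_a=[\PP^{a-1}]=1+\LL+\dots+\LL^{a-1}.
\]
Fix $N\geq1$. By an \emph{$N$-variety} we mean a connected smooth projective $k$-variety $X$ such that $N$ divides $\deg f^*K_X$ for every morphism $f:\PP^1_{\bar k}\to X_{\bar k}$. This holds if $K_X$ is divisible by $N$ in the geometric Picard group. An action of $\Gm$ on an $N$-variety has a type $t\in\ZZ/N$, see Definition \ref{def:type}.

\begin{mainthm}[Rigidity and periodicity]\label{thm:motive}
Let $\Gm$ act with type $t$ on an $N$-variety $X$. Then the twisted sectors $S_\theta(X)$, for $\theta\in\QQ$, are all isomorphic in $\CHM(k)/N$. In particular,
\[
M(X)\cong M(X)(t)\qquad\text{in }\CHM(k)/N.
\]
\end{mainthm}

The terms in this statement have the following meaning.
\begin{itemize}
\item $\CHM(k)/N$ is the category of Chow motives with coefficients in $\ZZ$, in which the $N$th Tate twist is identified with the identity (Section \ref{sec:periodic}). Coefficients are not reduced modulo $N$.
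\item If $\theta$ has denominator $m$, then $S_\theta(X)$ is the motive of the fixed locus $X^{\mu_m}$, with an explicit Tate twist on each component (Definition \ref{def:type}). One has $S_0(X)=M(X)$ and $S_1(X)=M(X)(t)$.
\end{itemize}

Replacing motives by classes in the proof of Theorem \ref{thm:motive} would show that $\LL^N-1$ divides $(\LL^t-1)[X]$. One cannot simply cancel $\LL-1$ in $\KV$. The next theorem says that the relation survives this division all the same.

\begin{mainthm}[Divisibility]\label{thm:ring}
Let $\Gm$ act with type $t$ on an $N$-variety $X$, and put $d=\gcd(t,N)$. Then $\Pi_N$ divides $\Pi_d\cdot[X]$ in $\KV$. In particular, if $t$ is prime to $N$, then
\[
[X]=[\PP^{N-1}]\cdot\beta\qquad\text{for some }\beta\in\KV.
\]
\end{mainthm}

The factor $\Pi_d$ cannot be omitted in general, by Example \ref{ex}.

\subsection{}
By Kontsevich's theorem, $K$-equivalent smooth varieties in characteristic zero have the same class in the dimensional completion of $\KV[\LL^{-1}]$, see \cite{DL}. Whether their classes agree before completion is unknown, even for birational Calabi--Yau varieties; see the comment following \cite[Corollary 2.4.5]{LN}. We do not settle this question in general. For isolated quasi-homogeneous singularities, however, our method gives an identity in $\KV$ itself, in every characteristic.

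Cones and their resolutions of weight $t$ are defined in Section \ref{sec:cones}. The rational number $\alpha_W(\theta)$ is the age from \eqref{eq:age}, and $\langle W\rangle$ is the class of the orbit space of $W$ from Proposition \ref{prop:orbits}.

\begin{mainthm}[Crepant resolutions of cones]\label{thm:cone}
Let $C$ be a cone with vertex $o$, put $C^\circ=C\setminus\{o\}$, and let $X\to C$ be a resolution of weight $t$. Then, in $\KV$,
\[
\Pi_t\cdot[X]=\sum_{\theta\in\QQ\cap(0,1]}\ \sum_W\ \LL^{t\theta+\alpha_W(\theta)}\,\langle W\rangle ,
\]
where $W$ runs over the connected components of $(C^\circ)^{\mu_m}$ and $m$ is the denominator of $\theta$. The sum is finite and its exponents are positive integers.
\end{mainthm}

The right hand side does not involve $X$. Two such resolutions therefore have the same class after multiplication by the single factor $[\PP^{t-1}]$. Their classes are equal when a torus acts on the volume form through a primitive character (Corollary \ref{cor:K}).

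\subsection{Description of the ideas}
For a real number $\theta$, we give each fixed component the Tate twist $\sum_i\lceil w_i\theta\rceil$, where the $w_i$ are its tangent weights, and we add up the results. For small $\theta>0$ this is the Bia{\l}ynicki-Birula decomposition of $X$. Passing from $\theta$ to $\theta+1$ twists it by the type. In between, the sum can only change at rational numbers. At a number with denominator $m$, its two one-sided values are the two Bia{\l}ynicki-Birula decompositions of $X^{\mu_m}$, so they agree. For Theorems \ref{thm:ring} and \ref{thm:cone} we run the same argument on orbits instead of points, which carries out the division by $\LL-1$ geometrically.

The use of the loci $X^{\mu_m}$, and the congruence in Lemma \ref{lem:congruence}, are adapted from the transfer argument of \cite{BT,Hi}. Crossing all rational slopes in a unit interval resembles the construction of quantum difference operators in \cite{OS}. Related counts of twisted sectors occur on the level of cohomology in \cite{ChR,MR}.

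\section{Actions of the multiplicative group}\label{sec:actions}

Varieties are reduced, separated and of finite type over $k$. In this section $X$ is a connected smooth quasi-projective variety of dimension $n$ with an action of $\Gm$. By \cite{Su}, it embeds equivariantly in a projective space with a linear action.

\subsection{Fixed loci}
The fixed schemes $X^{\Gm}$ and $X^{\mu_m}$ are smooth and closed, and their tangent spaces are the invariant parts of the tangent spaces of $X$. This remains true when the characteristic divides $m$, see \cite[Proposition A.8.10]{CGP}. The letter $F$ will always denote a connected component of $X^{\Gm}$. Let $w_1,\dots,w_n$ be the weights of $T_X|_F$, and put
\[
\kappa(F)=\sum_{i=1}^n w_i,\qquad a_F(\theta)=\sum_{i=1}^n\lceil w_i\theta\rceil\quad(\theta\in\RR).
\]
Then
\begin{equation}\label{eq:shift}
a_F(\theta+1)=a_F(\theta)+\kappa(F).
\end{equation}
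Let $\Theta$ consist of the integers and of all $\theta$ such that $w\theta\in\ZZ$ for some nonzero weight $w$ of some $F$. Every bounded interval meets $\Theta$ in a finite set, and all the functions $a_F$ are locally constant on $\RR\setminus\Theta$.

Let $\theta\in\QQ$ have denominator $m$, and let $Z$ be a connected component of $X^{\mu_m}$. The bundle $T_X|_Z$ is graded by $\ZZ/m$. Let $r_e$ be the rank of its part of degree $e$, and put
\begin{equation}\label{eq:age}
\alpha_Z(\theta)=\sum_{e\in\ZZ/m}r_e\,\{-e\theta\},
\end{equation}
where $\{\cdot\}$ is the fractional part. Since $\lceil x\rceil=x+\{-x\}$, we have
\begin{equation}\label{eq:value}
a_F(\theta)=\theta\kappa(F)+\alpha_Z(\theta)\qquad\text{for }F\subset Z.
\end{equation}
Write $d_Z^+(F)$ and $d_Z^-(F)$ for the numbers of positive and of negative weights of $T_Z|_F$. The weights of $T_Z|_F$ are the $w_i$ divisible by $m$, that is, those with $w_i\theta\in\ZZ$. Hence, for all small $\epsilon>0$,
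\begin{equation}\label{eq:jump}
a_F(\theta\pm\epsilon)=a_F(\theta)+d_Z^\pm(F)\qquad\text{for }F\subset Z.
\end{equation}

\subsection{Attracting and repelling sets}\label{sec:BB}
We recall the theorem of Bia{\l}ynicki-Birula \cite{BB}, extended to arbitrary fields by Hesselink \cite{He}. Let $Z$ be as above; the case $m=1$ gives $Z=X$. For each $F\subset Z$ there are smooth invariant locally closed subvarieties $Z_F^+$ and $Z_F^-$ of $Z$. Their geometric points are the $z$ for which $\lambda z$ has a limit in $F$ as $\lambda\to0$, respectively as $\lambda\to\infty$. The limit map $Z_F^\pm\to F$ is a Zariski locally trivial fibration in affine spaces of dimension $d_Z^\pm(F)$.

The local trivializations can be chosen equivariant, with a linear action on the fibre. Indeed, over a small affine open of $F$, the coordinate ring of $Z_F^\pm$ is graded in degrees of one sign, and its part of degree zero is the ring of that open. Homogeneous lifts of a homogeneous basis of the conormal module of $F$ generate this ring, by induction on the degree. They are algebraically independent for reasons of dimension.

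Let $\CHM(k)$ be the category of Chow motives with integer coefficients. We use the covariant convention, so that $M(\PP^1)=\ZZ\oplus\ZZ(1)$. If $Z$ is projective, then by \cite[Section 3]{Br}, applied to the action and to its inverse, there are isomorphisms
\begin{equation}\label{eq:BBmotive}
\bigoplus_{F\subset Z}M(F)(d_Z^+(F))\ \cong\ M(Z)\ \cong\ \bigoplus_{F\subset Z}M(F)(d_Z^-(F))
\end{equation}
in $\CHM(k)$.

\section{Definition of the twisted sectors and corollaries of the main results}

\subsection{Periodic motives}\label{sec:periodic}
The category $\CHM(k)/N$ has the same objects as $\CHM(k)$. Its morphisms from $M$ to $M'$ are the elements of
\[
\bigoplus_{r\in\ZZ}\Hom_{\CHM(k)}(M,M'(rN)),
\]
composed as correspondences. In this category the isomorphism class of $M(a)$ depends only on $a$ modulo $N$.

\subsection{The type}

\begin{lem}\label{lem:congruence}
Let $\Gm$ act on an $N$-variety $X$, and let $Z$ be a connected component of $X^{\mu_m}$. Then $\kappa(F)$ modulo $mN$ is the same for all $F\subset Z$.
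\end{lem}

\begin{proof}
The geometric components of $Z$ are Galois conjugate, and conjugation preserves weights. So we may take $k$ algebraically closed and $Z$ irreducible.

Let $z\in Z(k)$ be a point which is not fixed. Its orbit map extends to an equivariant morphism $f:\PP^1\to Z$. Let $F_0$ and $F_\infty$ be the components containing $f(0)$ and $f(\infty)$. The degree of an equivariant line bundle on $\PP^1$ is its weight at $0$ minus its weight at $\infty$. Thus
\[
\kappa(F_0)-\kappa(F_\infty)=-\deg f^*K_X.
\]
As $\mu_m$ fixes $z$, we have $f(\lambda)=g(\lambda^m)$ for a morphism $g:\PP^1\to Z$. Therefore $\deg f^*K_X=m\deg g^*K_X$ is divisible by $mN$. The same degree formula shows that a linearized ample line bundle has strictly larger weight on $F_0$ than on $F_\infty$.

Exactly one of the sets $Z_F^+$ is open in $Z$. So exactly one component $F^{\mathrm s}\subset Z$ has $d_Z^-(F^{\mathrm s})=0$. Any other $F$ has $Z_F^-\ne F$, and is therefore equal to $F_\infty$ for some $z$ as above. Replace $F$ by the corresponding $F_0$ and repeat. The weight of the ample bundle increases at each step, so we reach $F^{\mathrm s}$ after finitely many steps. Hence $\kappa(F)\equiv\kappa(F^{\mathrm s})$ modulo $mN$.
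\end{proof}

\begin{defn}[Type and twisted sectors]\label{def:type}
Let $\Gm$ act on an $N$-variety $X$. The \emph{type} of the action is the common class $t\in\ZZ/N$ of the integers $\kappa(F)$; it exists by Lemma \ref{lem:congruence} with $m=1$.

Let $\theta\in\QQ$ have denominator $m$. Each connected component $Z$ of $X^{\mu_m}$ is projective and invariant, so it contains some $F$. By \eqref{eq:value} and Lemma \ref{lem:congruence}, the class $a_Z(\theta)\in\ZZ/N$ of $a_F(\theta)$ is independent of the choice of $F\subset Z$. The \emph{twisted sector} at $\theta$ is
\[
S_\theta(X)=\bigoplus_Z M(Z)(a_Z(\theta)),
\]
an object of $\CHM(k)/N$ which is well defined up to isomorphism.
\end{defn}

\begin{example}\label{ex}
The Grassmannian of $r$-planes in $k^N$ is an $N$-variety, and scaling one coordinate is an action of type $r$. For $r$ prime to $N$, Theorem \ref{thm:ring} becomes the classical fact that the rational $q$-Catalan numbers are polynomials.

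The quadric $Q$ given by $x_1y_1+\dots+x_ey_e=0$, with $e\geq3$, is an $N$-variety for $N=2e-2$. Scaling all the $x_i$ is an action of type $e-1$. One has $[Q]=\Pi_e(1+\LL^{e-1})$, so that $\Pi_{e-1}[Q]=\Pi_N\Pi_e$. But $\Pi_N$ does not divide $[Q]$, since $2e-2$ does not divide the Euler characteristic $2e$.
\end{example}

\subsection{Cones}\label{sec:cones}
By a \emph{cone} we mean an affine variety $C$ of positive dimension with an action of $\Gm$ and a point $o\in C(k)$, such that $\lambda x\to o$ as $\lambda\to0$ for every geometric point $x$.

\begin{defn}
A \emph{resolution of weight $t$} of a cone $C$ is an equivariant projective morphism $\pi:X\to C$ with the following properties. The variety $X$ is smooth and connected, $\pi$ is an isomorphism over $C^\circ=C\setminus\{o\}$, and $X$ carries a nowhere vanishing form $\omega$ of top degree with $\lambda^*\omega=\lambda^t\omega$. We call $\pi^{-1}(o)_{\mathrm{red}}$ the \emph{central fibre}.
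\end{defn}

Suppose that $C$ is normal and Gorenstein and that $C^\circ$ is smooth. Then every equivariant projective crepant resolution of $C$ is of this kind. Its weight is that of a homogeneous generator of the canonical module of $C$, so it does not depend on the resolution.

\subsection{Some consequences of the main results}
In the first three corollaries, $\Gm$ acts with type $t$ on an $N$-variety $X$, and $d=\gcd(t,N)$.

\begin{cor}\label{cor:chow}
Let $a\in\ZZ/N$ and $e\in\ZZ$. Up to isomorphism, each of the following depends on $a$ only through its class modulo $d$.
\begin{enumerate}
\item The group $\bigoplus_{j\equiv a}\CH_j(X)$.
\item For $k=\CC$, the integral Hodge structure $\bigoplus_{j\equiv a}H^{2j+e}(X,\ZZ(j))$, including its torsion.
\item For $k$ perfect, the vector space $\bigoplus_{j\equiv a}H^{j+e}(X,\Omega^j_X)$.
\end{enumerate}
Here the congruences are taken modulo $N$.
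\end{cor}

\begin{proof}
Integral correspondences act on the three theories; for the third, see \cite{CR}. A correspondence whose degree is divisible by $N$ preserves $e$ and the class of $j$ modulo $N$. So each expression is a functor on $\CHM(k)/N$. By Theorem \ref{thm:motive}, its values at $a$ and $a+t$ are isomorphic.
\end{proof}

For $d=1$, the variety $X$ has the rational cohomology of a $\PP^{N-1}$-bundle, in the following sense. The positivity argument is the usual one for $q$-Catalan numbers, compare \cite{RSW}.

\begin{cor}\label{cor:hodge}
If $k=\CC$ and $d=1$, there is a graded rational Hodge structure $V$ with $H^*(X,\QQ)\cong V\otimes H^*(\PP^{N-1},\QQ)$.
\end{cor}

\begin{proof}
Polarizable rational Hodge structures are semisimple, so we may treat each simple one $S$, together with its Tate twists, separately. Let $S$ have weight $e$, let $m_j$ be the multiplicity of $S(-j)$ in $H^{e+2j}(X,\QQ)$, and put $P(y)=\sum m_jy^j$. By Corollary \ref{cor:chow}(2), $P$ vanishes at every $N$th root of unity other than $1$. Thus
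\[
P(y)=(1+y+\dots+y^{N-1})\sum_j v_jy^j
\]
with integers $v_j$, almost all zero. We must show that $v_j\geq0$.

Put $c=\dim X-e$. By the hard Lefschetz theorem, $m_j=m_{c-j}$ for all $j$, and $m_{j-1}\le m_j$ for $j\le c/2$. So for $j\le c/2$ we have
\[
v_j=\sum_{r\ge0}(m_{j-rN}-m_{j-rN-1})\geq0.
\]
The symmetry of $P$ gives $v_j=v_{c-N+1-j}$, which covers $j>c/2$.
\end{proof}

\begin{cor}\label{cor:points}
If $k=\FF_q$, then $(q^N-1)/(q^d-1)$ divides $\#X(\FF_q)$.
\end{cor}

\begin{proof}
Count points in the relation of Theorem \ref{thm:ring}.
\end{proof}

We turn to $K$-equivalence. We shall often use the identity
\begin{equation}\label{eq:Pi}
\Pi_{a+b}=\Pi_a+\LL^a\Pi_b .
\end{equation}
With Euclid's algorithm, it shows that $\Pi_a$ and $\Pi_b$ generate the same ideal as $\Pi_{\gcd(a,b)}$.

\begin{cor}\label{cor:K}
Let $X$ and $Y$ be resolutions of weight $t$ of a cone $C$.
\begin{enumerate}
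\item One has $\Pi_t\cdot([X]-[Y])=0$ in $\KV$.
\item Suppose that the actions extend compatibly to a split torus $T$, which scales the volume forms of $X$ and $Y$ by one and the same primitive character $\chi$. Then $[X]=[Y]$.
\end{enumerate}
The same conclusions hold for the two central fibres.
\end{cor}

\begin{proof}
Part (1) is immediate from Theorem \ref{thm:cone}. For (2), let $\rho$ be the given cocharacter of $T$, and choose a cocharacter $\nu$ with $\langle\chi,\nu\rangle=1$. The ring of $C$ is generated by finitely many $T$-eigenfunctions vanishing at $o$. For large $r$, the weights of $r\rho+\nu$ on them have the same sign as those of $\rho$. So $r\rho+\nu$ also makes $C$ into a cone, of which $X$ and $Y$ are resolutions of weight $rt+1$. By (1), both $\Pi_t$ and $\Pi_{rt+1}$ annihilate $[X]-[Y]$, and they generate the unit ideal. Finally, both central fibres have complement $C^\circ$.
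\end{proof}

These local statements can be applied one point at a time.

\begin{cor}\label{cor:global}
Let $X\to B$ and $Y\to B$ be morphisms of $k$-varieties. Suppose that for each point $s$ of the scheme $B$, the reduced fibres over $s$ either are isomorphic, or are the central fibres of a pair of resolutions over $k(s)$ as in Corollary \ref{cor:K}(2). Then $[X]=[Y]$ in $\KV$.
\end{cor}

\begin{proof}
The class $[X]-[Y]\in K_0(\mathrm{Var}_B)$ vanishes over every residue field of $B$. Such a class is zero, compare \cite[Lemma 1.1.8]{CL}. Indeed, the finitely many relations which make it vanish at a generic point spread out to an open neighbourhood, and one concludes by noetherian induction.
\end{proof}

\section{The Bia{\l}ynicki-Birula decomposition revisited}

This section provides the division by $\LL-1$. Write $O_m=\Gm/\mu_m$. Call a $\Gm$-variety a \emph{product piece} if it is equivariantly isomorphic to $S\times O_m$ for some $m\ge1$ and some variety $S$ with trivial action. All $\Gm$-varieties below are invariant locally closed subvarieties of a projective space with a linear action.

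\begin{prop}[The class of the orbit space]\label{prop:orbits}
Let $U$ be a $\Gm$-variety without fixed points. Then $U$ has a finite partition into invariant locally closed product pieces $S_i\times O_{m_i}$. The class
\[
\langle U\rangle=\sum_i[S_i]\in\KV
\]
does not depend on the partition. It is additive for finite partitions of $U$ into invariant locally closed subvarieties.
\end{prop}

\begin{proof}
If $U$ is nonempty, the nonvanishing locus of a suitable semi-invariant homogeneous polynomial gives an integral invariant affine open $\Spec R$ of $U$. The ring $R$ is $\ZZ$-graded, and $R\ne R_0$. Let $m>0$ generate the group spanned by the degrees which occur in $R$. After inverting finitely many nonzero homogeneous elements, we may assume that $R$ has a unit $u$ of degree $m$. Then $R=R_0[u,u^{-1}]$, and $R_0\cong R/(u-1)$ is a finitely generated domain. So $\Spec R$ is a product piece. Noetherian induction now gives a partition.

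Every homogeneous ideal of a ring $R_0[u,u^{-1}]$ as above is extended from $R_0$. Hence every invariant locally closed subvariety of $S\times O_m$ has the form $S'\times O_m$, with $S'$ a locally closed subvariety of $S$. Moreover $S'$ is its categorical quotient, and so is determined by it up to isomorphism. Given two partitions of $U$, the reduced intersections of their pieces therefore form a third one, with the same sum as each of the two. This proves independence, and additivity follows.
\end{proof}

The next identity is a scissor version of the computation of Betti numbers of quotients by Bia{\l}ynicki-Birula and Sommese \cite{BS}.

\begin{prop}\label{prop:divided}
Let $Z$ be as in Section \ref{sec:BB}. Suppose that every point of $Z$ has a limit as $\lambda\to0$, and that the points without a limit as $\lambda\to\infty$ form an open subset $Z^\circ$. Then
\[
\sum_{F\subset Z}[F]\,\bigl(\Pi_{d_Z^+(F)}-\Pi_{d_Z^-(F)}\bigr)=\langle Z^\circ\rangle .
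\]
In particular, the left hand side vanishes if $Z$ is projective.
\end{prop}

\begin{proof}
Let $\Gm$ act linearly on $\Aff^p$ with nonzero weights. Partition $\Aff^p\setminus\{0\}$ into coordinate tori. On such a torus of dimension $j$, the action is translation by a nonzero cocharacter. In a suitable basis this cocharacter is $(m,0,\dots,0)$, so the torus is the product piece $\Gm^{j-1}\times O_m$. For a variety $S$ with trivial action we obtain
\[
\bigl\langle S\times(\Aff^p\setminus\{0\})\bigr\rangle=[S]\sum_{j=1}^p\binom pj(\LL-1)^{j-1}=[S]\,\Pi_p .
\]
The equivariant trivializations of Section \ref{sec:BB} now give
\[
\langle Z_F^\pm\setminus F\rangle=[F]\,\Pi_{d_Z^\pm(F)}.
\]
The variety $Z\setminus Z^{\Gm}$ is partitioned by the sets $Z_F^+\setminus F$. It is also partitioned by $Z^\circ$ together with the sets $Z_F^-\setminus F$. Computing $\langle Z\setminus Z^{\Gm}\rangle$ in these two ways gives the result.
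\end{proof}

\section{Proofs of the main results}

We keep the notation of Section \ref{sec:actions}. The letter $\epsilon$ denotes a sufficiently small positive number.

\begin{proof}[Proof of Theorem \ref{thm:motive}]
For $\theta\in\RR\setminus\Theta$, put
\[
I(\theta)=\bigoplus_F M(F)(a_F(\theta)).
\]
This object is constant on each interval of $\RR\setminus\Theta$. Now let $\theta$ be any rational number, with denominator $m$. Each $F$ lies in exactly one connected component $Z$ of $X^{\mu_m}$. By \eqref{eq:jump}, Definition \ref{def:type} and \eqref{eq:BBmotive}, we have in $\CHM(k)/N$, for either sign,
\[
I(\theta\pm\epsilon)\cong\bigoplus_Z\Bigl(\bigoplus_{F\subset Z}M(F)(d_Z^\pm(F))\Bigr)(a_Z(\theta))\cong S_\theta(X).
\]
Only finitely many points of $\Theta$ lie between two given real numbers. So all the objects $I(\theta)$ and $S_\theta(X)$ are isomorphic. For $\theta\in\{0,1\}$ we have $m=1$ and $Z=X$, with $a_X(0)=0$ and $a_X(1)=t$. This gives $M(X)\cong M(X)(t)$.
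\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
We work in the ring $A=\KV/(\Pi_N)$. In $A$ we have $\LL^N-1=(\LL-1)\Pi_N=0$, and $\Pi_{a+N}=\Pi_a$ by \eqref{eq:Pi}. So $\LL^a$ and $\Pi_a$ are well defined in $A$ for $a\in\ZZ/N$, and \eqref{eq:Pi} holds for all $a,b\in\ZZ/N$. For $\theta\in\RR\setminus\Theta$, put
\begin{equation}\label{eq:J}
J(\theta)=\sum_F[F]\,\Pi_{a_F(\theta)}.
\end{equation}
Let $\theta\in\Theta$ have denominator $m$, and let $Z$ run over the connected components of $X^{\mu_m}$. By \eqref{eq:jump} and \eqref{eq:Pi},
\begin{equation}\label{eq:wall}
J(\theta+\epsilon)-J(\theta-\epsilon)=\sum_Z\sum_{F\subset Z}\LL^{a_F(\theta)}[F]\,\bigl(\Pi_{d_Z^+(F)}-\Pi_{d_Z^-(F)}\bigr).
\end{equation}
In $A$, the factor $\LL^{a_F(\theta)}$ equals $\LL^{a_Z(\theta)}$ for all $F\subset Z$. Each inner sum therefore vanishes, by Proposition \ref{prop:divided}. Hence $J$ is constant.

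On the other hand, $a_F(\epsilon)=d_X^+(F)$, and $\kappa(F)\equiv t$ modulo $N$. Using \eqref{eq:shift}, \eqref{eq:Pi} and the partition of $X$ into the sets $X_F^+$, we find
\begin{equation}\label{eq:period}
J(1+\epsilon)-J(\epsilon)=\Pi_t\sum_F[F]\,\LL^{d_X^+(F)}=\Pi_t\cdot[X].
\end{equation}
So $\Pi_t\cdot[X]=0$ in $A$. As $\Pi_d$ lies in the ideal generated by $\Pi_t$ and $\Pi_N$, we conclude that $\Pi_d\cdot[X]=0$ in $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
The variety $X$ is quasi-projective, so Section \ref{sec:actions} applies. Since $\pi$ is proper, every point of $X$ has a limit as $\lambda\to0$. An orbit in the affine variety $C$ with limits at both ends is constant, and hence equals $o$. So the points of $X$ with a limit as $\lambda\to\infty$ are exactly those of the central fibre.

Evaluating $\lambda^*\omega=\lambda^t\omega$ at fixed points shows that $\kappa(F)=t$ for every $F$. The component with $X_F^+$ open has nonnegative weights, not all zero, so $t\geq1$. For $\theta>0$ we get $a_F(\theta)\geq t\theta>0$. Thus \eqref{eq:J} defines $J(\theta)$ in $\KV$ itself for positive $\theta\notin\Theta$. The computations \eqref{eq:period}, and \eqref{eq:wall} for $\theta>0$, are valid in this ring.

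Let $\theta\in\QQ\cap(0,1]$ have denominator $m$, and let $Z$ be a connected component of $X^{\mu_m}$. It is closed and invariant, so it contains some $F$. By \eqref{eq:value}, the positive integer $a_F(\theta)$ equals $t\theta+\alpha_Z(\theta)$ for every $F\subset Z$. Put $Z^\circ=Z\setminus\pi^{-1}(o)$. If $\theta\notin\Theta$, then $d_Z^\pm(F)=0$, so that $Z=F$ and $Z^\circ$ is empty. If $\theta\in\Theta$, then \eqref{eq:wall} and Proposition \ref{prop:divided} give
\[
J(\theta+\epsilon)-J(\theta-\epsilon)=\sum_Z\LL^{t\theta+\alpha_Z(\theta)}\langle Z^\circ\rangle .
\]
Each $Z$ is irreducible. So the nonempty sets $Z^\circ$ are precisely the connected components $W$ of $(C^\circ)^{\mu_m}$, and $\alpha_W(\theta)=\alpha_Z(\theta)$. Add these identities over the finitely many $\theta\in\Theta\cap(0,1]$. The left hand sides sum to $J(1+\epsilon)-J(\epsilon)$, which is $\Pi_t\cdot[X]$ by \eqref{eq:period}.
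\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:motive} composes finitely many of the isomorphisms \eqref{eq:BBmotive} and never cancels a direct summand. This is why it needs no nilpotence or Krull--Schmidt property of Chow motives, and why it works with integer coefficients. None of the three proofs uses resolution of singularities or weak factorization.
\end{remark}

\end{document}
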